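\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dl}{d\log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Birational Darboux coordinates on character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $GL_n$ character variety of a punctured surface of any genus, with local monodromies of arbitrary Jordan type and generic eigenvalues. If the Jordan type is indivisible, we prove that it is birational to a symplectic torus, and in particular rational. No monodromy needs to be regular. For divisible types we construct a generically finite symplectic map from a torus.
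\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The generic Clebsch--Gordan multiplicities of a quantum group at an $\ell$-th root of 1 were computed by De Concini, Procesi, Reshetikhin and Rosso \cite{DPRR}. They equal $\ell^N$, where $2N$ is the dimension of the Hamiltonian reduction of a product of three conjugacy classes. A quantum torus of dimension $2N$ has the same degree. This led those authors to conjecture that the reduction is birational to a symplectic torus, and to expect the same of many related varieties.

The reduction in question is a character variety of the sphere with three punctures. For general regular semisimple classes the conjectured coordinates come from the cluster structures of Fock--Goncharov \cite{FG} and Goncharov--Shen \cite{GS}. For $GL_n$, the cell decompositions of Mellit \cite{Me} and Su \cite{Su} give an open torus when at least one class is regular. These constructions rest on a complete flag attached to a puncture. Beyond their range we know only of special families, such as the Ruijsenaars--Schneider spaces \cite{Ob}.

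Here we treat all Jordan types and all genera for $GL_n$. Let $g\ge0$ and $k\ge1$, and let $O_1,\dots,O_k$ be conjugacy classes of $G=GL_n(\C)$. Put
\[
\M=\Big\{(a_j,b_j,c_i)\in G^{2g}\times\prod_iO_i\ :\ \prod_{j=1}^g a_jb_ja_j^{-1}b_j^{-1}\prod_{i=1}^kc_i=1\Big\}\Big/G ,
\]
and let $\omega$ be its Atiyah--Bott--Goldman form. As in \cite{HLR1}, the eigenvalues are called \emph{generic} if $\prod_i\det O_i=1$ and if, for $0<n'<n$, no choice of $n'$ eigenvalues from each class (counted with multiplicity) has total product 1.

For each class, eigenvalue and size, count the Jordan blocks, and let $h$ be the greatest common divisor of all these numbers. For semisimple classes, $h$ is the greatest common divisor of the multiplicities of the eigenvalues.

\begin{main}
Assume that the eigenvalues are generic and that $\M$ is nonempty, of dimension $2N$.
\begin{enumerate}
\item If $h=1$, the function field of $\M$ is generated by $2N$ functions $p_i,q_i$ with
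\[
\omega=\sum_{i=1}^N \dl p_i\wedge \dl q_i .
\]
\item For any $h$ there is a dominant rational map $(\C^*)^{2N}\dashrightarrow\M$ which pulls $\omega$ back to $\sum_i e_i\,\dl p_i\wedge \dl q_i$, with $e_i\in\{1,h\}$.
\end{enumerate}
\end{main}

Thus for $h=1$ the variety is rational, and its symplectic birational type depends only on its dimension. Part (1) applies, for instance, to three semisimple classes of $GL_{12}$ whose eigenvalues all have multiplicity $2$, $3$ and $4$ respectively. Part (2) includes the twisted character varieties of closed surfaces. We do not treat other groups, special eigenvalues, or the conjecture of \cite{DPRR} on Borel subgroups. For $h>1$ we do not decide whether $\M$ is rational.

The proof turns a relation $u_1\cdots u_m=1$ into the matrix polynomial
\[
L(x)=(1+xu_1)\cdots(1+xu_m).
\]
This identifies $\M$ birationally with a family of Jacobians, extended by a torus for each handle. When $h=1$, twisting by exceptional curves of a surface changes the degree of a line bundle by one. The twisted bundle has a single section, whose zeros give the coordinates.

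The tools have a long history. For spectral curves of matrix polynomials see \cite{Be}. Using the divisor of a section as coordinates is Sklyanin's separation of variables \cite{Sk}, formulated through symmetric powers of surfaces in \cite{GNR,HM}. Blown-up ruled surfaces like ours appear in \cite{Ra}, and related Jacobian fibrations of cluster varieties in \cite{GK}. Computing a symplectic form by residues is the method of Krichever and Phong \cite{KP}. The condition $h=1$ is parallel to the one in Schofield's rationality theorem for quiver moduli \cite{Sc}.

Sections 1 and 2 develop a calculus of 2-forms attached to words of matrices. Section 3 describes the spectral curves. In Section 4 we construct the coordinates and compute $\omega$, and in Section 5 we return to the conjecture.

\section{Two-forms attached to words}

\subsection{The cocycle}
Let $E\supset\C$ be a field and $d$ a $\C$-linear derivation of $E$ into an $E$-vector space. A 2-form is an element of the second exterior power of that space. A matrix $a$ is \emph{constant} if $da=0$. For $a,b\in GL_n(E)$ put
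\[
\langle a|b\rangle=\tfrac12\tr(a^{-1}da\wedge db\,b^{-1}).
\]
This vanishes if $a$ or $b$ is constant, or if $ab=1$. The Leibniz rule gives
\[
\langle a|b\rangle+\langle ab|c\rangle=\langle a|bc\rangle+\langle b|c\rangle .
\]
So there is a central extension of $GL_n(E)$ by the 2-forms, with a section $s$ such that $s(a)s(b)$ differs from $s(ab)$ by $\langle a|b\rangle$.

A \emph{word} $w=(a_1,\dots,a_r)$ has a product $\bar w=a_1\cdots a_r$, an inverse word $w^{-1}$, and a form
\[
F(w)=\sum_{i=2}^r\langle a_1\cdots a_{i-1}|a_i\rangle ,
\]
which is the central part of $s(a_1)\cdots s(a_r)$. By associativity,
\begin{equation}\label{sub}
F(w_1,w,w_2)=F(w_1,\bar w,w_2)+F(w),\qquad F(w^{-1})=-F(w).
\end{equation}
Multiplying a letter by a constant scalar does not change $F$. We set
\[
\rho(u,a)=F(u,a,u^{-1})=\langle u|a\rangle-\langle uau^{-1}|u\rangle .
\]
This is zero if $u$ is constant or $a=1$, and (\ref{sub}) gives
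\begin{equation}\label{rho}
\rho(u'u,a)=\rho(u',uau^{-1})+\rho(u,a),\qquad \rho(u,a^{-1})=-\rho(u,a).
\end{equation}

\subsection{Character varieties}
We use the following known facts. If the eigenvalues are generic and $\M$ is nonempty, then $\M$ is smooth and irreducible, of dimension
\begin{equation}\label{dim}
2N=(2g-2)n^2+2+\sum_i\dim O_i .
\end{equation}
See \cite{HLR1,HLR2} for semisimple classes and \cite{Le} in general. Write $c_i=A_iJ_iA_i^{-1}$ with $J_i\in O_i$ fixed. Then the pullback of $\omega$ to the space of tuples is
\begin{equation}\label{omega}
F(a_1,b_1,a_1^{-1},b_1^{-1},\dots,a_g,b_g,a_g^{-1},b_g^{-1},A_1,J_1,A_1^{-1},\dots,A_k,J_k,A_k^{-1}).
\end{equation}
This is the fusion formula of \cite{AMM}, and it fixes our normalization.

If $b=A\beta A^{-1}$, then (\ref{sub}) and (\ref{rho}) give
\begin{equation}\label{handle}
F(a,b,a^{-1},b^{-1})=F\big(aA,\beta,(aA)^{-1},A,\beta^{-1},A^{-1}\big).
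\end{equation}
The two words have the same product, so one may replace the other in (\ref{omega}).

\subsection{Symmetric powers of a torus}
Let $\T=(\C^*)^2$, with coordinates $x,y$. The next lemma is familiar from the relativistic Toda chain (cf.\ \cite{GSV}).

\begin{lemma}\label{sym}
The variety $\Sym^r\T$ with the form $\sum_s\dl x_s\wedge\dl y_s$ is birational to $\T^r$ with its product form.
\end{lemma}

\begin{proof}
A general point corresponds to a pair of polynomials $(Q,R)$ with $Q=\prod(x-x_s)$, $\deg R<r$ and $R(x_s)=y_s$. The form is
\[
\sigma(Q,R)=\sum_{Q(x_s)=0}\dl x_s\wedge\dl R(x_s).
\]
Since $\dl(a/b)\wedge\dl(a-b)=\dl a\wedge\dl b$, two monic polynomials satisfy
\[
\sigma(Q,Q')-\sigma(Q',Q)=\dl Q(0)\wedge\dl Q'(0).
\]
Write $R=cQ'$ with $Q'$ monic of degree $r-1$, and $Q=(x-e)Q'+R'$ with $\deg R'<r-1$. Then $\sigma(Q',Q)=\sigma(Q',R')$, so
\[
\sigma(Q,R)=\sigma(Q',R')+\dl Q(0)\wedge\dl R(0).
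\]
The numbers $c$ and $e$ are rational functions of $Q',R',Q(0),R(0)$. We conclude by induction on $r$.
\end{proof}

\section{Words with a spectral parameter}

Let $K$ be the algebraic closure of a function field over $\C$, with its universal derivation $d$. Extend $d$ to $E=K(x)$ by $dx=0$. A 2-form $\Xi$ is then a rational function of $x$ with values in $\Omega^2_{K/\C}$. For $x_0\in K^*$ let $\res_{x_0}\Xi$ be the residue of the function $\Xi/x$. If $\Xi$ is regular at $0$ and $\infty$, then
\begin{equation}\label{residue}
\Xi(\infty)-\Xi(0)=\sum_{x_0\in K^*}\res_{x_0}\Xi .
\end{equation}

Given $x_0$, we write $R$ for the local ring of $K[x]$ at $x_0$, and
\[
\Gamma=GL_n(R),\qquad \delta=x-x_0,\qquad \theta=\dl\delta=-\frac{dx_0}{x-x_0}.
\]
The sign $\equiv$ means equality modulo forms regular at $x_0$. Since $d$ preserves regularity, $F(w)\equiv0$ when all letters of $w$ lie in $\Gamma$. For a unit $f$ of $R$, the value of $\dl f$ at $x_0$ differs from $\dl(f(x_0))$ by a multiple of $dx_0$. Hence
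\begin{equation}\label{res}
\res_{x_0}(\theta\wedge\dl f)=-\dl x_0\wedge\dl f(x_0).
\end{equation}

\subsection{Fixed singular points}
Put $\Gamma_0=GL_n(\C(x))$. Its elements are constant.

\begin{lemma}\label{fixed}
Let $x_0\in\C$, and let $w$ be a word with $\bar w=1$ whose letters lie in $\Gamma\cup\Gamma_0$. Then $F(w)$ is regular at $x_0$.
\end{lemma}

\begin{proof}
Reduce the central extension modulo regular forms. Then $s(a)s(b)=s(ab)$ whenever $a,b\in\Gamma$, or one of $a,b$ is in $\Gamma_0$. Let $\Sigma=s(\Gamma)s(\Gamma_0)s(\Gamma)$. An element of $\Sigma$ lying over $1$ has its middle factor in $\Gamma$, so it equals $s(1)$. It therefore suffices to show that $\Sigma$ is stable under right multiplication by $s(\Gamma)$ and $s(\Gamma_0)$.

The group $\Gamma_0$ is generated by $\Gamma_0\cap\Gamma$ and $\diag(\delta,1,\dots,1)$. So we must show that $s(c)s(Q)s(D)\in\Sigma$ for $c\in\Gamma_0$, $Q\in\Gamma$ and $D=\diag(\delta^{\pm1},1,\dots,1)$. By the Smith normal form we may assume that $c$ is diagonal.

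Choose Borel subgroups $B,B'$ of $GL_n(K)$ containing the diagonal matrices, such that $cBc^{-1}\subset\Gamma$ and such that $D^{-1}p'D\in\Gamma$ for every $p'\in\Gamma$ with $p'(x_0)\in B'$. The Bruhat decomposition of $Q(x_0)$ gives $Q=p\,\nu\,p'$, with $p\in B$, with $\nu$ a permutation matrix, and with $p'$ as above. Then
\[
s(c)s(Q)s(D)=s(cpc^{-1})\,s(c\nu D)\,s(D^{-1}p'D)\in\Sigma.\qedhere
\]
\end{proof}

\subsection{Moving singular points}

\begin{lemma}\label{moving}
Let $D=\diag(\delta^e,1,\dots,1)$ with $e\ge1$, and let $p,q\in\Gamma$ satisfy $pD=Dq$. Then $p_{11}=q_{11}$ is a unit, and
\[
\rho(D,q)=\langle D|q\rangle-\langle p|D\rangle\equiv e\,\theta\wedge\dl p_{11}.
\]
\end{lemma}

\begin{proof}
The form equals $\frac e2\,\theta\wedge\big((dq\,q^{-1})_{11}+(p^{-1}dp)_{11}\big)$. Modulo $\delta$, the first row of $p$ and the first column of $q$ vanish off the diagonal. The same then holds for $p^{-1}$ and $q^{-1}$. So both terms in the bracket are congruent to $\dl p_{11}$ modulo $\delta$, while $\theta$ has at most a simple pole.
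\end{proof}

\section{Spectral curves}

In this section the ground field is any algebraically closed field of characteristic $0$. We fix conjugacy classes $\Cc_1,\dots,\Cc_m$ of $GL_n$ with the following properties.
\begin{itemize}
\item[(a)] Their spectra are pairwise disjoint.
\item[(b)] For $0<n'<n$, no $mn'$ of their $mn$ eigenvalues have product $1$.
\item[(c)] There exist $u_i\in\Cc_i$ with $u_1\cdots u_m=1$.
\end{itemize}
Define $N_0$ by $2N_0-2=\sum_i\dim\Cc_i-2n^2$. For an eigenvalue $\tau$ put $x_\tau=-1/\tau$. Let $\mu_{\tau,s}$ be the number of its Jordan blocks of size at least $s$, and $r_\tau$ the largest size. Then $\dim\Cc_i=n^2-\sum\mu_{\tau,s}^2$, the sum being taken over the eigenvalues of $\Cc_i$.

\subsection{The surface}
Let $\mathbb F$ be the ruled surface which completes the total space of $\Oc(m)$ on $\mathbb P^1$. It has coordinates $(x,y)$, and $(1/x,y/x^m)$ near $x=\infty$. The four curves $y=0$, $y=\infty$, $x=0$, $x=\infty$ form an anticanonical cycle.

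Blow up the point $x=0$, $y=1$ and the point $x=\infty$, $y/x^m=1$, with exceptional curves $E_0$ and $E_\infty$. For each $\tau$, blow up $r_\tau$ times above $(x_\tau,0)$, always on the strict transform of $y=0$. Let $E_{\tau,s}$ be the total transform of the $s$-th exceptional curve. We obtain a rational surface $Y$, on which the strict transform $\partial$ of the cycle is anticanonical.

Computing in the charts $(x,\,y/(x-x_\tau)^s)$ gives
\begin{equation}\label{ideal}
\big(y,(x-x_\tau)^s\big)\Oc_Y=\Oc_Y(-E_{\tau,1}-\dots-E_{\tau,s})\qquad(s\le r_\tau).
\end{equation}
The exceptional curves which miss $\partial$ are the curves $E_{\tau,s}-E_{\tau,s+1}$ with $s<r_\tau$. Put
\[
H=n[y=0]-nE_0-nE_\infty-\sum_{\tau,s}\mu_{\tau,s}E_{\tau,s},
\]
where $[y=0]$ is pulled back from $\mathbb F$. Then $H^2=2N_0-2$, and $H$ has degree $0$ on each component of $\partial$.

\subsection{The linear system}
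The next statement belongs to the theory of anticanonical surfaces \cite{Ha}. Condition (b) allows a short proof.

\begin{proposition}\label{curves}
The system $|H|$ has dimension $N_0$. Its general member is a smooth irreducible curve $C$ of genus $N_0$, disjoint from $\partial$, with $\Oc_C(C)\cong\omega_C$.
\end{proposition}

\begin{proof}
Take $u_i$ as in (c), and put $L=\prod(1+xu_i)$ and $f=\det(y-L)$. Both $L(0)$ and the leading coefficient of $L$ are $1$. So $f$ has multiplicity at least $n$ at the two points under $E_0$ and $E_\infty$.

By (a), the exponents in the Smith form of $L$ at $x_\tau$ are the sizes $\lambda_j$ of the Jordan blocks of $\tau$, together with zeros. Hence $f\in\prod_j(y,(x-x_\tau)^{\lambda_j})$. By (\ref{ideal}), $f$ defines a member of $|H|$. This member contains no component of $\partial$, so it is disjoint from $\partial$.

Consider any member disjoint from $\partial$. Its image in $\mathbb F$ has an equation $f$ which is monic of degree $n$ in $y$. Let $f'$ be a monic factor of degree $n'>0$. It restricts to $(y-1)^{n'}$ on the fibre $x=0$, and similarly on $x=\infty$. So $(-1)^{n'}f'(x,0)$ has constant term $1$ and leading term $x^{mn'}$. It divides $f(x,0)=\pm\prod(1+x\tau)$, where the eigenvalues are counted with multiplicity. By (b) we get $n'=n$.

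The member is therefore $C+W$, where $C$ is integral and $W$ is an effective sum of exceptional curves missing $\partial$. As $C$ misses $\partial$, adjunction gives $\Oc_C(C)\cong\omega_C$. Since $H^1(\Oc_Y)=0$, the map $H^0(\Oc_Y(C))\to H^0(\omega_C)$ is onto, and
\[
\dim|C|=p_a(C)=\tfrac12C^2+1.
\]
If $C+W$ is a general member, then $\dim|H|\le\dim|C|$. On the other hand, Riemann--Roch gives
\[
\dim|H|\ge h^0(H-\partial)\ge\tfrac12H^2+1 .
\]
Hence $C^2\ge H^2$. But $H\cdot W\ge0$, because $\mu_{\tau,s}\ge\mu_{\tau,s+1}$, and $W^2<0$ unless $W=0$. From $C^2=H^2-2H\cdot W+W^2$ we conclude that $W=0$.

If $N_0=0$, then $C$ is a smooth rational curve. If $N_0>0$, then $\omega_C$ is globally generated, as it is on every integral Gorenstein curve of positive arithmetic genus \cite{Har}. So $|H|$ has no base points, and Bertini's theorem applies.
\end{proof}

\begin{corollary}\label{divisor}
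A general point $Z$ of $\Sym^{N_0}\T$ lies on a unique member $C$ of $|H|$. The pair $(C,Z)$ is a general member together with a general effective divisor of degree $N_0$ on it.
\end{corollary}

\begin{proof}
Such pairs form an irreducible variety of dimension $2N_0$. For a general pair $H^0(\omega_C(-Z))=0$, so $C$ is the only member through $Z$. The projection to $\Sym^{N_0}Y$ is therefore birational.
\end{proof}

\subsection{From line bundles to matrices}
Let $C$ be as in Proposition \ref{curves}, and let $\pi:C\to\mathbb P^1$ be the map $x$, of degree $n$. Then $y$ is a section of $\pi^*\Oc(m)$. Since $C$ misses $\partial$, we have the following local descriptions.
\begin{itemize}
\item Near $x=0$, the algebra $\pi_*\Oc_C$ is generated by $(y-1)/x$.
\item Near $x=\infty$, it is generated by $x(y/x^m-1)$.
\item Near any other point it is generated by $y$, except possibly at the points $x_\tau$ with $\tau$ a multiple eigenvalue.
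\end{itemize}
For the last assertion, note that the image of $C$ in $\mathbb F$ is already smooth at $(x_\tau,0)$ when $\tau$ is simple.

\begin{proposition}\label{matrices}
Let $\Lc$ be a general line bundle of degree $N_0-1$ on $C$. Then $\pi_*\Lc=V\otimes\Oc(-1)$ with $\dim V=n$, and multiplication by $y$ is given by a matrix
\[
L(x)=(1+xu_1)\cdots(1+xu_m),\qquad u_i\in\Cc_i,\quad u_1\cdots u_m=1 .
\]
The $u_i$ are canonically attached to $(C,\Lc)$, and their simultaneous conjugacy class determines $C$ and $\Lc$.
\end{proposition}

\begin{proof}
The divisor of $y$ on $C$ is $\Delta_1+\dots+\Delta_m$, where $\Delta_i$ is cut out by the sum of the $E_{\tau,s}$ for the eigenvalues $\tau$ of $\Cc_i$. It has degree $n$. By (\ref{ideal}), the quotient of $\Oc_{\Delta_i}$ by $(x-x_\tau)^s$ has length $\mu_{\tau,1}+\dots+\mu_{\tau,s}$ for $s\le r_\tau$. So $x$ acts on $\Oc_{\Delta_i}$ by an element of $-\Cc_i^{-1}$.

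The line bundles
\[
\Lc_i=\Lc(-\Delta_1-\dots-\Delta_i)\otimes\pi^*\Oc(i),\qquad 0\le i\le m,
\]
are general of degree $N_0-1$, so they have no cohomology. Hence $\pi_*\Lc_i=V_i\otimes\Oc(-1)$, with $V_0=V$. Multiplication by $y$ identifies $\Lc$ with $\Lc_m$.

The inclusion $\Lc_i\otimes\pi^*\Oc(-1)\subset\Lc_{i-1}$ gives a linear pencil of maps $V_i\to V_{i-1}$. It is invertible at $0$ and $\infty$, and its cokernel is isomorphic to $\Oc_{\Delta_i}$. The product of these pencils is $L$.

The local descriptions above show that $L(0)$ and the coefficient of $x^m$ in $L$ are $1$. Identify each $V_i$ with $V_{i-1}$ by the value of the pencil at $0$. The pencils become $1+xu_i$, with $u_i\in\Cc_i$ and $\prod u_i=1$.

Finally, $C$ is the normalization of the curve $\det(y-L)=0$, and $L$ determines the $\pi_*\Oc_C$-module $\pi_*\Lc$.
\end{proof}

\section{The coordinates}

\subsection{Cutting the handles}\label{cut}
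The Main Theorem is clear for $n=1$, so let $n\ge2$.

Suppose that $g=1$ and all the $O_i$ are central, so that $h=n$. The relation says that $aba^{-1}b^{-1}$ is a given primitive $n$-th root of $1$. Every solution is conjugate to $(pa_0,qb_0)$, with $a_0,b_0$ fixed and $p,q$ scalars. By (\ref{omega}), $\omega$ pulls back to $n\,\dl p\wedge\dl q$. We exclude this case from now on.

Let $m=2g+k$. Choose general numbers $\kappa,t_1,\dots,t_k\in\C^*$ subject to $\kappa^gt_1\cdots t_k=1$. Let $\beta_j=\diag(\beta_{j1},\dots,\beta_{jn})$, for $1\le j\le g$, have entries algebraically independent over $\C$. Define
\[
T_{2j-1}=\kappa\beta_j,\qquad T_{2j}=\beta_j^{-1},\qquad T_{2g+i}=t_iJ_i ,
\]
and let $\Cc_i$ be the class of $T_i$. We call the eigenvalues of $T_1,\dots,T_{2g}$ \emph{moving}, and the others \emph{fixed}.

\begin{lemma}
The classes $\Cc_i$ satisfy conditions (a), (b) and (c) of Section 3.
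\end{lemma}

\begin{proof}
Condition (a) is clear.

For (b), a product of eigenvalues is a number times a character of the connected torus of parameters $(\kappa,t,\beta)$. Suppose that the character is trivial. Then the moving eigenvalues are chosen in pairs $\kappa\beta_{j\alpha},\beta_{j\alpha}^{-1}$. Moreover, for some $e$ there are $ge$ such pairs and $e$ eigenvalues from each $O_i$. If $mn'$ eigenvalues are chosen in all, then $e=n'$, and the product differs from $1$ by genericity.

For $g=0$, condition (c) holds because $\M\ne\emptyset$. For $g\ge1$, one of $\Cc_3,\dots,\Cc_m$ is not central, so we can choose $u_3,\dots,u_m$ with a non-scalar product. By Sourour's theorem \cite{So}, a non-scalar invertible matrix is a product of two matrices with arbitrarily prescribed eigenvalues, subject only to the condition on determinants. This provides $u_1$ and $u_2$.
\end{proof}

Comparing with (\ref{dim}) gives $N=N_0+gn$. The integer $h$ is the greatest common divisor of the $\mu_{\tau,s}$ with $\tau$ fixed. It divides $n$, and $2h$ divides each $\dim O_i$, so $h$ divides $N_0-1$. As $H\cdot E_{\tau,s}=\mu_{\tau,s}$, we can choose an integral combination $\Theta$ of the $E_{\tau,s}$ with $\tau$ fixed such that
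\[
H\cdot\Theta=(h-1)N_0+1 .
\]

\subsection{The map}
Let
\[
X=\Sym^{N_0}\T\times(\Sym^n\T)^g,
\]
and let $K$ be an algebraic closure of $\C(X)$. The generic point of $X$ consists of a set $Z=\{(x_s,y_s)\}$ and of sets $\{(\beta_{j\alpha},z_{j\alpha})\}_\alpha$. We attach to it a point of $\M(K)$.

Let $C$ be the curve through $Z$ given by Corollary \ref{divisor}. The line bundle
\[
\Lc=\Oc_C(hZ-\Theta)
\]
is general of degree $N_0-1$. Proposition \ref{matrices} gives matrices $u_i$ and
\[
L=\ell_1\cdots\ell_m,\qquad \ell_i=1+xu_i .
\]
The rational section $1$ of $\Lc$, whose divisor is $hZ-\Theta$, becomes a vector $v\in V\otimes K(x)$. Put
\[
\Psi=(v,Lv,\dots,L^{n-1}v),\qquad S=\Psi^{-1}L\Psi .
\]
Thus $S$ is the companion matrix of $\det(y-L)$. Its first row is $(0,\dots,0,\pm\det L)$.

Let $x_0\in K\setminus\C$. Then $\Theta$ does not meet the fibre over $x_0$, and $y$ generates $\pi_*\Oc_C$ there. Consequently:
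\begin{equation}\label{coker}
\text{$\Psi$ is regular at $x_0$, and its cokernel over $R$ is the stalk of $\pi_*\Oc_{hZ}$.}
\end{equation}
As $Z$ is generic on $C$, the $x_s$ are distinct, lie outside $\C$, and differ from all the $x_\tau$. Moreover $\pi$ is unramified at the points of $Z$.

Let $\tau$ be a moving eigenvalue of $u_i$. Define $e_\tau$ to be the component of
\[
\big((\ell_1\cdots\ell_{i-1})^{-1}v\big)(x_\tau)
\]
in the $\tau$-eigenline of $u_i$. By (\ref{coker}), $v(x_\tau)$ is cyclic for $L(x_\tau)$. So it is not in the image of $L(x_\tau)$, which means that $e_\tau\ne0$. Now define
\begin{equation}\label{point}
b_j=u_{2j}^{-1},\qquad c_i=t_i^{-1}u_{2g+i},\qquad a_j\,e_{1/\beta_{j\alpha}}=z_{j\alpha}^{-1}\,e_{\kappa\beta_{j\alpha}} .
\end{equation}
Then $u_{2j-1}=\kappa\,a_jb_ja_j^{-1}$, so $(a_j,b_j,c_i)$ is a point of $\M(K)$.

\begin{proposition}\label{map}
This point defines a dominant rational map $\phi:X\dashrightarrow\M$, which is birational if $h=1$.
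\end{proposition}

\begin{proof}
The construction does not depend on any ordering. So the point is fixed by the Galois group of $K$ over $\C(X)$, and defines a rational map.

The point determines the eigenvalues of the $b_j$ and the conjugacy class of $(u_i)$. By Proposition \ref{matrices} it determines $C$ and $\Lc$. The bundle $\Oc_C(Z)$ is an $h$-th root of $\Lc(\Theta)$, and $Z$ is its only effective divisor. This leaves finitely many possibilities for $Z$, and just one if $h=1$. Given $Z$, the vector $v$ is known up to a scalar, and (\ref{point}) gives the $z_{j\alpha}$.

Hence $\C(X)$ is algebraic over the field of definition of the point, and equal to it if $h=1$. Since $\M$ is irreducible and $\dim X=\dim\M$, the claim follows.
\end{proof}

\subsection{The symplectic form}

\begin{theorem}\label{form}
We have
\[
\phi^*\omega=h\sum_s\dl x_s\wedge\dl y_s+\sum_{j,\alpha}\dl\beta_{j\alpha}\wedge\dl z_{j\alpha}.
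\]
\end{theorem}

\begin{proof}
Choose a basis of $V$ and write $u_i=A_iT_iA_i^{-1}$. We take for $A_{2j}$ the matrix with columns $e_{1/\beta_{j\alpha}}$, and we put $A_{2j-1}=a_jA_{2j}$. For a moving eigenvalue $\tau$ of $u_i$, let $\xi_\tau$ be the ratio of $e_\tau$ to the corresponding column of $A_i$. By (\ref{point}),
\begin{equation}\label{xi}
\xi_{\kappa\beta_{j\alpha}}=z_{j\alpha},\qquad \xi_{1/\beta_{j\alpha}}=1 .
\end{equation}

Consider the word
\[
w=(A_1,1+xT_1,A_1^{-1},\dots,A_m,1+xT_m,A_m^{-1}),
\]
whose product is $L$. Put
\[
\Xi=F(w)-\rho(\Psi,S)=F(w,\Psi,S^{-1},\Psi^{-1}).
\]
We apply the residue formula (\ref{residue}) to $\Xi$.

\smallskip
\emph{The points $0$ and $\infty$.} The form $F(w)$ vanishes at $x=0$. Dividing each $1+xT_i$ by the constant scalar $x$ shows that $F(w)$ is regular at $\infty$. By (\ref{omega}) and (\ref{handle}), its value there is $\phi^*\omega$.

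Near $0$ write $L=1+xL_1$. Here $(y-1)/x$ generates $\pi_*\Oc_C$, and $v$ generates $\Lc$. So the matrix $\Psi_1=(v,L_1v,\dots,L_1^{n-1}v)$ is regular and invertible at $0$. Moreover $\Psi_1^{-1}\Psi\in\Gamma_0$. By (\ref{rho}),
\[
\rho(\Psi,S)=\rho(\Psi_1,\Psi_1^{-1}L\Psi_1),
\]
and this vanishes at $0$ because $L(0)=1$. The same argument applies at $\infty$, after multiplying $L$ and $v$ by powers of $x$. Hence $\Xi(0)=0$ and $\Xi(\infty)=\phi^*\omega$.

\smallskip
\emph{The points $x_0\in\C^*$.} All letters of $w$ lie in $\Gamma\cup\Gamma_0$. Write $\Psi=PcQ$ in Smith form, with $P,Q\in\Gamma$ and $c\in\Gamma_0$. Dividing the first row of $S$ by a power of $\delta$ gives $S=c'S'$, with $c'\in\Gamma_0$ and $S'\in\Gamma$.

Substitute these factorizations into $(w,\Psi,S^{-1},\Psi^{-1})$. By (\ref{sub}) the form does not change: the corrections for $\Psi$ and $\Psi^{-1}$ cancel, and $F(c',S')=0$. So $\Xi$ is regular at $x_0$ by Lemma \ref{fixed}.

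\smallskip
\emph{The points $x_0=x_s$.} Here $F(w)\equiv0$ and $L,S\in\Gamma$. By (\ref{coker}), the cokernel of $\Psi$ is $R/\delta^h$. So $\Psi=PDQ$, with $P,Q\in\Gamma$ and $D=\diag(\delta^h,1,\dots,1)$.

Put $q=QSQ^{-1}$ and $p=P^{-1}LP=DqD^{-1}$. The matrix $L$ acts on the cokernel by $p_{11}$, so $p_{11}(x_s)=y_s$. By (\ref{rho}) and Lemma \ref{moving},
\[
\rho(\Psi,S)\equiv\rho(D,q)\equiv h\,\theta\wedge\dl p_{11}.
\]
Formula (\ref{res}) now gives $\res_{x_s}\Xi=h\,\dl x_s\wedge\dl y_s$.

\smallskip
\emph{The points $x_0=x_\tau$ with $\tau$ moving.} After permuting the columns of $A_i$, we may assume that $\tau$ is the first entry of $T_i$. Let $D=\diag(\delta,1,\dots,1)$ and write $1+xT_i=DT'$. Then $T'\in\Gamma$, and $F(D,T')=\frac12\theta\wedge\dl\tau=0$. Therefore
\[
F(w)\equiv F(P,D,Q),\qquad P=\ell_1\cdots\ell_{i-1}A_i,\quad Q=T'A_i^{-1}\ell_{i+1}\cdots\ell_m ,
\]
with $P,Q\in\Gamma$.

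Also $\Psi\in\Gamma$, by (\ref{coker}). We have $S=DS'$ with $S'\in\Gamma$. The first row of $S'$ is $(0,\dots,0,\pm\epsilon)$, where $\epsilon=\det L/\delta$, so $F(D,S')=\frac12\theta\wedge\dl\epsilon$. With $Q'=S'\Psi^{-1}$ we obtain
\[
\rho(\Psi,S)\equiv F(\Psi,D,Q')-\tfrac12\theta\wedge\dl\epsilon .
\]

Write $\Psi=Pp$ and $Q=qQ'$. From $PDQ=L=\Psi DQ'$ we get $pD=Dq$. Moreover $p_{11}(x_\tau)=\xi_\tau$, because the first column of $\Psi$ is $v$. By (\ref{sub}) and Lemma \ref{moving},
\[
F(P,D,Q)-F(\Psi,D,Q')\equiv\langle D|q\rangle-\langle p|D\rangle\equiv\theta\wedge\dl p_{11}.
\]
Now $\dl x_\tau=-\dl\tau$, and $\epsilon(x_\tau)=\tau\prod_{\tau'\ne\tau}(1-\tau'/\tau)$, where the other eigenvalues are counted with multiplicity. So (\ref{res}) gives
\[
\res_{x_\tau}\Xi=\dl\tau\wedge\dl\xi_\tau+\tfrac12\sum_{\tau'\ne\tau}\eta(\tau,\tau'),
\]
where $\eta(\tau,\tau')=\dl\tau\wedge\dl(1-\tau'/\tau)$.

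\smallskip
\emph{Summation.} At every other point of $K^*$ all letters lie in $\Gamma$, so $\Xi$ is regular. The form $\eta(\tau,\tau')$ vanishes when $\tau'$ is fixed. The involution $\tau\mapsto\kappa/\tau$ permutes the moving eigenvalues. Since $\dl r\wedge\dl(1-r)=0$, we have
\[
\eta(\kappa/\tau,\kappa/\tau')=-\eta(\tau',\tau).
\]
So the terms $\eta$ cancel in the total sum. The theorem follows from (\ref{residue}) and (\ref{xi}).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Lemma \ref{sym} to each factor of $X$, and combine Proposition \ref{map} with Theorem \ref{form}.
\end{proof}

\section{Degrees and dimensions}

\subsection{Three conjugacy classes}
The reduction $(O_1\times O_2\times\bar O_3)/\!/\!/G$ of \cite{DPRR} is the variety of solutions of $c_1c_2=c_3$ up to conjugation. For the comparison of its Poisson--Lie and quasi-Hamiltonian descriptions see \cite{AM,AMM}. The case $g=0$, $k=3$ of the Main Theorem extends the conjecture of \cite{DPRR}, in type $A$, from regular classes to all indivisible Jordan types.

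\begin{corollary}
Let $O_1,O_2,O_3$ be conjugacy classes of $SL_n$. Assume that $O_1,O_2,O_3^{-1}$ have generic eigenvalues and that $h=1$. Then $(O_1\times O_2\times\bar O_3)/\!/\!/SL_n$, if nonempty, is birational to a symplectic torus.
\end{corollary}

\subsection{The exponent as a genus}

\begin{corollary}
Let $g=0$, with generic eigenvalues and any $h$, and let $\M$ be nonempty. The coefficients of $\det\big(y-\prod_i(1+xt_ic_i)\big)$ form a completely integrable system on $\M$. Its general fibre is birational to the Jacobian of a curve of genus $N$.
\end{corollary}

\begin{proof}
By Propositions \ref{matrices} and \ref{map}, $\M$ is birational to the variety of pairs $(C,\Lc)$, and the coefficients determine $C$. The form of Theorem \ref{form} vanishes on $\Sym^NC$.
\end{proof}

For three regular classes of $SL_n$ we have $N=\binom{n-1}{2}$, which is the number of positive roots minus the rank. So the exponent in the Clebsch--Gordan multiplicity of \cite{DPRR} is the genus of the spectral curve.

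\begin{remark}
The hypothesis $h=1$ cannot be dropped from part (1) of the Main Theorem. In the genus one example at the start of \S\ref{cut}, $\M$ is the torus with coordinates $p^n,q^n$, and $\omega=\frac1n\dl p^n\wedge\dl q^n$. This has an iterated residue equal to $\pm1/n$, whereas the iterated residues of a form $\dl P\wedge\dl Q$ are integers.
\end{remark}

\begin{thebibliography}{DPRR}

\bibitem[AM]{AM} A. Alekseev, A. Malkin, \emph{Symplectic structure of the moduli space of flat connection on a Riemann surface}, Comm. Math. Phys. 169 (1995).

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin, E. Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998).

\bibitem[Be]{Be} A. Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. 164 (1990).

\bibitem[DPRR]{DPRR} C. De Concini, C. Procesi, N. Reshetikhin, M. Rosso, \emph{Hopf algebras with trace and representations}, Invent. Math. 161 (2005).

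\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro, A. Vainshtein, \emph{Generalized B\"acklund--Darboux transformations for Coxeter--Toda flows from a cluster algebra perspective}, Acta Math. 206 (2011).

\bibitem[GK]{GK} A. Goncharov, R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[GS]{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem[GNR]{GNR} A. Gorsky, N. Nekrasov, V. Rubtsov, \emph{Hilbert schemes, separated variables, and D-branes}, Comm. Math. Phys. 222 (2001).

\bibitem[Ha]{Ha} B. Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[Har]{Har} R. Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. 26 (1986).

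\bibitem[HLR1]{HLR1} T. Hausel, E. Letellier, F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).

\bibitem[HLR2]{HLR2} T. Hausel, E. Letellier, F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. 234 (2013).

\bibitem[HM]{HM} J. Hurtubise, E. Markman, \emph{Surfaces and the Sklyanin bracket}, Comm. Math. Phys. 230 (2002).

\bibitem[KP]{KP} I. Krichever, D. H. Phong, \emph{Symplectic forms in the theory of solitons}, Surveys in Differential Geometry IV, International Press, 1998.

\bibitem[Le]{Le} E. Letellier, \emph{Character varieties with Zariski closures of $GL_n$-conjugacy classes at punctures}, Selecta Math. 21 (2015).

\bibitem[Me]{Me} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[Ob]{Ob} A. Oblomkov, \emph{Double affine Hecke algebras and Calogero--Moser spaces}, Represent. Theory 8 (2004).

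\bibitem[Ra]{Ra} E. Rains, \emph{Generalized Hitchin systems on rational surfaces}, arXiv:1307.4033.

\bibitem[Sc]{Sc} A. Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, Indag. Math. 12 (2001).

\bibitem[Sk]{Sk} E. Sklyanin, \emph{Separation of variables: new trends}, Progr. Theoret. Phys. Suppl. 118 (1995).

\bibitem[So]{So} A. R. Sourour, \emph{A factorization theorem for matrices}, Linear and Multilinear Algebra 19 (1986).

\bibitem[Su]{Su} T. Su, \emph{Cell decomposition and dual boundary complexes of character varieties}, arXiv:2307.16657.

\end{thebibliography}

\end{document}
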